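\documentclass[reprint,aip,jcp]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Resetting transitions in and beyond the logarithmic potential:
a sharp virial criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poissonian resetting expedites diffusion to the origin of the potential $U_0\log x$ only when $U_0$ is below five thermal energies. We extend this result to a large class of potentials and to every resetting clock that is a Markov chain with $n$ states. The controlling quantity is the local virial $v(x)=\beta xU'(x)$, where $\beta$ is the inverse thermal energy. If $v$ is nondecreasing and $v(x_0)\ge 2n+3$ at the starting point $x_0$, we prove that no clock with $n$ states lowers the mean first-passage time, whatever its rates and topology. If $v$ is nonincreasing and $v(x_0)<2n+3$, an Erlang clock with $n$ states does lower it. The logarithmic potential belongs to both classes. It therefore has an infinite sequence of resetting transitions, at $\beta U_0=5,7,9,\dots$, and the constant $2n+3$ is optimal. The key step is an inequality between the occupation of the points $x$ and $x_0^2/x$, derived from last-passage times. For the logarithmic potential with $\beta U_0>1$, we also show that every waiting-time distribution is beneficial on some time scale if and only if $\beta U_0\le3$.
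\end{abstract}

\maketitle

\section{Introduction}

Resetting interrupts a random process and returns it to its initial state. It shortens the running time of randomized algorithms~\cite{Luby}, is built into enzymatic turnover~\cite{RUK}, and has been realized with colloids in optical tweezers~\cite{Tal}. For a freely diffusing particle, it makes the mean first-passage time (FPT) to a target finite~\cite{EM,Review}.

When a potential already pulls the particle to the target, resetting can do harm. The change from one behavior to the other is called the resetting transition. For Poissonian resetting, it is usually located by asking when the coefficient of variation (CV) of the FPT equals one~\cite{Reuveni,PR}. This has been done for linear and power-law potentials, and in higher dimensions~\cite{RMR,Ahmad,AD}.

The logarithmic potential $U(x)=U_0\log x$ gives a particularly clean answer. Ray and Reuveni~\cite{RR20} found that its transition lies at $\beta U_0=5$ for every starting point. They later wrote the condition $CV=1$ for a general potential as an equation between nested integrals~\cite{RR21}. They solved it in closed form for a logarithmic potential with a displaced target and for a linear potential, and numerically in other cases. Such calculations must be repeated for each potential.

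These works also use the simplest possible clock, one with no internal states. At the opposite extreme, a perfectly periodic clock is optimal among renewal protocols~\cite{PR} and is beneficial for heavy-tailed FPTs~\cite{ER}. A molecular clock lies in between, since it triggers a reset after a few random steps. Starkov and Belan~\cite{SB} computed the effect of gamma-distributed waiting times to leading order in their rate. An expansion of this kind can show that a given clock helps. It cannot show that all clocks of a given size fail. Indeed, resetting can be harmful at small rates and helpful at larger ones~\cite{PP}.

Here we lift both restrictions. Let the target be at the origin, let the particle start from and be reset to $x_0>0$, and define the local virial in thermal units,
\begin{equation}
v(x)=\beta xU'(x),\qquad v_0=v(x_0).
\end{equation}
We assume throughout that $U$ is twice continuously differentiable on $(0,\infty)$ and that $\inf v>-1$, which ensures that the origin is reached. We say that resetting \emph{expedites} first passage if it strictly lowers the mean FPT. Our main result holds for every integer $n\ge1$.
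\begin{itemize}
\item[(A)] \emph{If $v$ is nondecreasing and $v_0\ge2n+3$, then no Markov clock with $n$ states expedites first passage.}
\item[(B)] \emph{If $v$ is nonincreasing and $v_0<2n+3$, then the Erlang clock with $n$ states expedites first passage at all sufficiently small rates.}
\item[(C)] \emph{In the logarithmic potential, some clock with $n$ states expedites first passage if and only if $\beta U_0<2n+3$.}
\end{itemize}
The transition of Ref.~\onlinecite{RR20} is the case $n=1$ of (C). To our knowledge, (C) is new for $n\ge2$, and (A) and (B) are new even for Poissonian resetting. They require only the monotonicity of $v$ and its value at one point.

Besides standard diffusion theory, we use two published theorems: the steepest increase property of phase-type densities~\cite{OC,Yao}, and Yamazato's factorization of hitting times~\cite{Yam}. The main new ingredient is the inversion inequality~(\ref{inv}).

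Section~II collects facts about the process without resetting. Section~III reduces the question for all $n$-state clocks to the sign of one number. In Sec.~IV we determine this sign and prove (A)--(C). Section~V treats general waiting times in the logarithmic potential, and Sec.~VI gives the resulting phase diagram. Technical steps are proved in the appendices.

\section{Diffusion without resetting}

We measure lengths in units of $x_0$ and times in units of $x_0^2/D$, where $D$ is the diffusion constant. The particle then starts at $1$ and obeys
\begin{equation}
dX_t=-\frac{v(X_t)}{X_t}\,dt+\sqrt2\,dW_t
\label{sde}
\end{equation}
until the time $T$ at which it is absorbed at the origin. Here $W$ is a standard Brownian motion. We write $p(y,t|x)$ for the propagator of the absorbed process, $Q(t)=\Pr(T>t)$ for the survival probability, and $\mu=\av{T}$. A subscript on an average or a probability indicates the starting point.

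In the logarithmic potential, $v\equiv\beta U_0$. With $\nu=(1+\beta U_0)/2$, the FPT density and moments are~\cite{Bray,RR20}
\begin{equation}
f_T(t)=\frac{e^{-1/4t}}{4^{\nu}\Gamma(\nu)\,t^{\nu+1}},\qquad
\av{T^k}=\frac{\Gamma(\nu-k)}{4^k\,\Gamma(\nu)}
\label{log}
\end{equation}
for $k<\nu$. Moments of order $k\ge\nu$ diverge.

We will use the comparison principle~\cite{IW}. If two particles start at the same point and feel the same noise, and the first has an everywhere larger or equal virial, then the first stays at or below the second until it is absorbed. Comparison with the logarithmic potential of strength $\inf v$ shows that $T$ is almost surely finite and that $Q(t)<1$ for all $t>0$.

Define the Boltzmann weight and the scale function,
\begin{equation}
w(x)=\exp\Big[-\!\int_1^x\frac{v(y)}{y}\,dy\Big],\qquad
h(x)=\int_0^x\frac{dy}{w(y)} .
\end{equation}
Since $\inf v>-1$, $h(x)$ is finite and tends to infinity with $x$. The following facts are standard~\cite{BS}. Detailed balance holds,
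\begin{equation}
w(x)\,p(y,t|x)=w(y)\,p(x,t|y),
\label{db}
\end{equation}
and the Green's function is
\begin{equation}
\int_0^\infty p(y,t|x)\,dt=h(\min\{x,y\})\,w(y).
\label{green}
\end{equation}
A particle started at $y$ visits $a$ before absorption with probability $h(\min\{y,a\})/h(a)$.

Let $G(x)=h(x)w(x)$ be the Green's function on the diagonal, and let $\tau(x)=\av{T}_x$. When $\mu<\infty$, Eq.~(\ref{green}) gives $\tau'(x)=\int_x^\infty w(y)\,dy/w(x)$. Rescaling the integration variables by $x$ yields
\begin{align}
\frac{G(x)}{x}&=\int_0^1\exp\Big[-\!\int_s^1\frac{v(xy)}{y}\,dy\Big]ds,
\label{Gx}\\
\frac{\tau'(x)}{x}&=\int_1^\infty\exp\Big[-\!\int_1^s\frac{v(xy)}{y}\,dy\Big]ds.
\label{taux}
\end{align}
Both ratios are therefore nonincreasing when $v$ is nondecreasing, and nondecreasing when $v$ is nonincreasing.

\section{Resetting by a clock with $n$ states}

\subsection{Clocks and waiting times}

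A \emph{clock with $n$ states} is a continuous-time Markov chain on $n$ states, independent of the thermal noise, in which some transitions trigger an instantaneous reset. These may include transitions from a state to itself. We require only that a reset eventually occurs from every state. The rates and the initial state are arbitrary, and cycles are allowed. The clock need not be in the same state after each reset, so successive waiting times may be correlated.

A clock with one state gives Poissonian resetting. The Erlang clock is a one-way ring of $n$ steps, each of rate $r$, which resets the particle after each full turn. Its waiting times are independent, with density $r^nt^{n-1}e^{-rt}/(n-1)!$.

Given the present state of a clock, the time $R$ to the next reset is the absorption time of a Markov chain with $n$ transient states. Such a time is said to be of phase type. The steepest increase theorem, conjectured by O'Cinneide~\cite{OC} and proved by Yao~\cite{Yao} (see also Ref.~\onlinecite{He}), states that its density $f_R$ satisfies
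\begin{equation}
f_R(t)/t^{\,n-1}\ \text{ is nonincreasing on }(0,\infty).
\label{yao}
\end{equation}

We will also consider independent waiting times that need not come from a finite clock. For real $k>0$, we say that a waiting time has \emph{index $k$} if its density is $t^{k-1}\phi(t)$, with $\phi$ nonincreasing and bounded. The gamma, Weibull and log-logistic laws of shape $k$ have index $k$. Running such a protocol \emph{at rate $r$} means using the waiting times $R/r$.

\subsection{The mean first-passage time}

Let $T_R$ be the FPT with resetting. For independent, identically distributed waiting times~\cite{PR},
\begin{equation}
\av{T_R}=\frac{\av{\min\{T,R\}}}{\Pr(T<R)} .
\label{renewal}
\end{equation}
If $\mu=\infty$, any waiting time with a finite mean thus expedites first passage. For the rest of this section we take $\mu<\infty$.

The effect of a reset at age $t$ is measured by
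\begin{equation}
g(t)=\mu Q(t)-\int_t^\infty Q(s)\,ds .
\label{g}
\end{equation}
This function compares a fresh start with the mean residual time, as in Ref.~\onlinecite{ER}. It is continuous and $|g|\le\mu$. Since
\begin{equation}
\int_0^tQ(s)\,ds=\mu[1-Q(t)]+g(t),
\label{attempt}
\end{equation}
Eq.~(\ref{renewal}) becomes
\begin{equation}
\av{T_R}-\mu=\frac{\av{g(R)}}{\Pr(T<R)} .
\label{gain}
\end{equation}

For a general clock, condition on the waiting times $R_1,R_2,\dots$ and put $P_j=\prod_{i\le j}Q(R_i)$, with $P_0=1$. By Eq.~(\ref{attempt}), the mean time spent in the first $N$ attempts is
\begin{equation}
\sum_{j=1}^NP_{j-1}\!\int_0^{R_j}\!Q\,ds
=\mu(1-P_N)+\sum_{j=1}^NP_{j-1}\,g(R_j).
\label{tele}
\end{equation}
Suppose that $\av{g(R)}\ge0$ from every state of the clock. By the Markov property, each term in the last sum then has a nonnegative average. Also $\av{P_N}\le q^N$, where $q<1$ is the largest value of $\av{Q(R)}$ over the $n$ states. Letting $N\to\infty$, we conclude that $\av{T_R}\ge\mu$.

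\subsection{Reduction to a single number}

In Appendix~A we deduce from Yamazato's factorization that $g$ changes sign at most once. More precisely, there is a $t_*\in(0,\infty]$ such that
\begin{equation}
g\ge0\ \text{ on }(0,t_*),\qquad g\le0\ \text{ on }(t_*,\infty).
\label{sign}
\end{equation}
For $k>0$, define
\begin{equation}
I_k=\int_0^\infty t^{k-1}g(t)\,dt .
\label{Ik}
\end{equation}
If $\av{T^{k+1}}<\infty$, Fubini's theorem gives
\begin{equation}
I_k=\frac1k\left[\av{T}\av{T^k}-\frac{\av{T^{k+1}}}{k+1}\right].
\label{mom}
\end{equation}
Otherwise $I_k=-\infty$ (Appendix~B). The bracket is the combination that appears in the small-rate expansion of Ref.~\onlinecite{SB}. We now show that it controls all rates.

Suppose first that $I_k\ge0$. Let $f_R(t)=t^{k-1}\phi(t)$ with $\phi$ nonincreasing. If $t_*=\infty$, then clearly $\av{g(R)}\ge0$. If $t_*<\infty$, Eq.~(\ref{sign}) gives $[\phi(t)-\phi(t_*)]g(t)\ge0$ for all $t$, and hence
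\begin{equation}
\av{g(R)}\ge\phi(t_*)\,I_k\ge0 .
\label{nogo}
\end{equation}
By Eq.~(\ref{gain}), no protocol of index $k$ expedites first passage at any rate. When $k=n$, Eqs.~(\ref{yao}) and (\ref{tele}) give the same conclusion for every clock with $n$ states.

Suppose next that $I_k<0$, and let $R$ have index $k$. Applying monotone convergence to the positive and negative parts of $g$, we find that as $r\downarrow0$,
\begin{equation}
\frac{\av{g(R/r)}}{r^k}=\int_0^\infty\! t^{k-1}\phi(rt)g(t)\,dt\to\phi(0^+)I_k<0 .
\end{equation}
The protocol thus expedites first passage at all small rates. With $k=n$, this applies to the Erlang clock. In summary,
\begin{equation}
\text{some $n$-state clock expedites}\iff I_n<0 .
\label{crit}
\end{equation}
No monotonicity of $v$ has been used so far.

\section{Diffusion with resetting in potentials of monotone virial}

It remains to determine the sign of $I_k$ from the potential. In this section $k\ge1$ is real. We derive each inequality for nondecreasing $v$ and then indicate what changes for nonincreasing $v$.

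\subsection{From time to space}

Assume for now that $\av{T^{k+1}}<\infty$, and introduce the time-weighted occupation density
\begin{equation}
u(z)=\int_0^\infty t^{k-1}p(z,t|1)\,dt .
\end{equation}
By the Markov property, $\int_t^\infty Q\,ds=\int_0^\infty p(z,t|1)\tau(z)\,dz$. Since $\mu=\tau(1)$, Eqs.~(\ref{g}) and (\ref{Ik}) give
\begin{equation}
I_k=\int_0^\infty u(z)\,[\tau(1)-\tau(z)]\,dz .
\label{space}
\end{equation}
The integrals of $u$ and of $u\tau$ are both finite.

By Eq.~(\ref{taux}), $\tau'(x)\ge\tau'(1)x$ for $x<1$, and $\tau'(x)\le\tau'(1)x$ for $x>1$. Therefore
\begin{equation}
\tau(1)-\tau(z)\ge\tfrac12\tau'(1)(1-z^2)\quad\text{for all }z>0 .
\label{tangent}
\end{equation}
We insert this in Eq.~(\ref{space}) and substitute $z\to1/z$ on the interval $(0,1)$. The result is
\begin{equation}
I_k\ge\frac{\tau'(1)}2\int_1^\infty(z^2-1)\left[\frac{u(1/z)}{z^4}-u(z)\right]dz .
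\label{fold}
\end{equation}
For nonincreasing $v$, Eqs.~(\ref{tangent}) and (\ref{fold}) are reversed. In both cases we are led to compare the occupation of a point $z>1$ with that of its image $1/z$.

\subsection{An inversion inequality}

We claim that for nondecreasing $v$ and all $z>1$,
\begin{equation}
u(z)\le z^{\,2k-1-v_0}\,u(1/z),
\label{inv}
\end{equation}
and that the reverse inequality holds for nonincreasing $v$. For constant $v$ this is an equality, which reflects the classical inversion symmetry of Bessel processes.

The comparison principle does not order propagators. It does order last-passage times, so we first express $u$ through them. Let
\begin{equation}
\Lambda_a=\sup\{t<T:\ X_t\ge a\}
\end{equation}
for a particle started at $x>a$. Given $X_t=y$, the event $\Lambda_a>t$ has probability $h(\min\{y,a\})/h(a)$. By Eq.~(\ref{green}), this equals $\int_0^\infty p(a,s|y)\,ds/G(a)$. Averaging over $y$ with the Chapman--Kolmogorov equation gives the known formula~\cite{PY}
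\begin{equation}
\Pr\nolimits_x(\Lambda_a>t)=\frac1{G(a)}\int_t^\infty p(a,s|x)\,ds .
\end{equation}
Thus $\Lambda_a$ has density $p(a,t|x)/G(a)$. We apply this with $(x,a)=(1,1/z)$. We apply it again with $(x,a)=(z,1)$, using $p(z,t|1)=w(z)p(1,t|z)$ from Eq.~(\ref{db}). This yields
\begin{align}
u(1/z)&=G(1/z)\,\big\langle\Lambda_{1/z}^{k-1}\big\rangle_1>0,
\label{uin}\\
u(z)&=w(z)\,G(1)\,\big\langle\Lambda_{1}^{k-1}\big\rangle_z .
\label{uout}
\end{align}

We now bound the three factors in Eq.~(\ref{uout}). First, $v\ge v_0$ on $[1,z]$, so
\begin{equation}
w(z)\le z^{-v_0}.
\label{f1}
\end{equation}
Second, $G(x)/x$ is nonincreasing by Eq.~(\ref{Gx}), so
\begin{equation}
G(1)\le z\,G(1/z).
\label{f2}
\end{equation}

For the third factor, let $X$ start at $z$ and put $\hat X_t=X_{z^2t}/z$. The process $\hat X$ starts at $1$ and obeys Eq.~(\ref{sde}) with the virial $v(zx)$ in place of $v(x)$. Its last-passage time at level $1/z$ is $\Lambda_1/z^2$. Let $X'$ start at $1$, have the original virial $v(x)$, and feel the same noise as $\hat X$. Since $v(zx)\ge v(x)$, we have $\hat X\le X'$ until $\hat X$ is absorbed. Hence $\hat X$ leaves $[1/z,\infty)$ for good no later than $X'$ does. As $k\ge1$, it follows that
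\begin{equation}
\big\langle\Lambda_1^{k-1}\big\rangle_z\le z^{2k-2}\big\langle\Lambda_{1/z}^{k-1}\big\rangle_1 .
\label{f3}
\end{equation}

Multiplying Eqs.~(\ref{f1})--(\ref{f3}) and using Eq.~(\ref{uin}) proves Eq.~(\ref{inv}). For nonincreasing $v$, each of the three bounds is reversed, and so is their product.

\subsection{The resetting transition}

Put $\delta=v_0-(2k+3)$. The exponent in Eq.~(\ref{inv}) is then $-4-\delta$, and Eq.~(\ref{fold}) gives
\begin{equation}
I_k\ge\frac{\tau'(1)}2\int_1^\infty\frac{z^2-1}{z^4}\,\big(1-z^{-\delta}\big)\,u(1/z)\,dz
\label{final}
\end{equation}
for nondecreasing $v$. For nonincreasing $v$ the inequality is reversed. The right-hand side has the sign of $\delta$.

Let $v$ be nondecreasing with $v_0\ge2k+3$. Then $\av{T^{k+1}}<\infty$ by Appendix~B, so Eq.~(\ref{final}) applies and $I_k\ge0$. With $k=n$, Eq.~(\ref{crit}) proves (A).

Let $v$ be nonincreasing with $v_0<2k+3$. If $\mu<\infty$ and $\av{T^{k+1}}=\infty$, then $I_k=-\infty$. If $\av{T^{k+1}}<\infty$, the reversed Eq.~(\ref{final}) gives $I_k<0$. With $k=n$, Sec.~III\,C shows in both cases that the Erlang clock expedites first passage at small rates. If $\mu=\infty$, it does so at every rate by Eq.~(\ref{renewal}). This proves (B).

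A constant virial is both nondecreasing and nonincreasing, so (C) follows. It shows that the constant $2n+3$ can be neither lowered in (A) nor raised in (B). When $\mu<\infty$, the same proof gives (A) and (B) for all waiting times of real index $k\ge1$, with threshold $2k+3$.

The criterion also settles when resetting is useless from every starting point. For nondecreasing $v$,
\begin{equation}
\begin{split}
&\text{no $n$-state clock expedites for any $x_0$}\\
&\qquad\iff v(0^+)\ge2n+3 .
\end{split}
\label{all}
\end{equation}
Sufficiency is immediate from (A). Necessity is proved in Appendix~C.

\subsection{Examples}

In this subsection we return to the original units. The virial of every nondecreasing convex potential is nondecreasing. In such a potential, Poissonian resetting is therefore useless at all rates once the force at the starting point reaches $5/(\beta x_0)$.

Statement (A) also covers many nonconvex potentials. No $n$-state clock helps in the following cases.
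\begin{itemize}
\item $U=U_0x^\alpha$ with $U_0,\alpha>0$, if $\alpha\beta U(x_0)\ge2n+3$.
\item $U=U_0\log x+Fx$ with $\beta U_0>-1$ and $F\ge0$, which describes a DNA bubble below the melting temperature~\cite{FM}, if $\beta(U_0+Fx_0)\ge2n+3$.
\item $U=\frac12U_0\log(1+x^2)$, which arises for cold atoms in optical lattices~\cite{KB}, if $\beta U_0x_0^2/(1+x_0^2)\ge2n+3$.
\end{itemize}
Statement (B) applies, for instance, to $U=U_0\log x-Ax^{-\alpha}$ with $\beta U_0>-1$ and $A,\alpha>0$. The Erlang clock helps whenever $\beta(U_0+\alpha Ax_0^{-\alpha})<2n+3$.

For a radial potential in $d$ dimensions, the distance to the origin obeys Eq.~(\ref{sde}) with $v$ replaced by $v-(d-1)$. The transitions of the logarithmic potential then lie at $\beta U_0=2n+d+2$.

The monotonicity assumption in (A) cannot simply be dropped. If $v\le1$ at large distances, then $\mu=\infty$ and resetting helps however large $v_0$ is. Also, although $2n+3$ is optimal for the class, an individual potential may cross over earlier. For the linear potential and $n=1$, the transition is at $v_0=2$~\cite{RMR}.

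\section{General waiting times in a logarithmic potential}

In the logarithmic potential we can go further. Let $\beta U_0>1$, so that $\nu>1$ and $\mu<\infty$. Equations~(\ref{log}) and (\ref{mom}) give
\begin{equation}
I_k=\frac{\Gamma(\nu-k-1)}{4^{k+1}(k+1)(\nu-1)\Gamma(\nu)}\,(\nu-k-2)
\label{Ilog}
\end{equation}
for $0<k<\nu-1$, while $I_k=-\infty$ for $k\ge\nu-1$. Thus $I_k<0$ exactly when $\nu<k+2$, which confirms (C) without the inversion inequality. It also removes the restriction $k\ge1$: \emph{for every $k>0$, a protocol of index $k$ expedites first passage at some rate if and only if $\beta U_0<2k+3$.} The gamma, Weibull and log-logistic protocols of equal shape therefore share the same transition point.

These thresholds fill the interval $(3,\infty)$. Its lower end has an exact meaning: \emph{every distribution of waiting times on $(0,\infty)$ expedites first passage at some rate if and only if $\beta U_0\le3$.}

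For $\beta U_0>3$, the gamma protocol of shape $k=(\beta U_0-3)/2$ fails at all rates. For the converse, note that $g(t)=O(t)$ as $t\to0$ by Eq.~(\ref{attempt}), and $g(t)=O(t^{1-\nu})$ as $t\to\infty$. The integral~(\ref{Ik}) is therefore analytic in the strip $-1<\mathrm{Re}\,k<\nu-1$, and Eq.~(\ref{Ilog}) holds throughout this strip. For any waiting time $R$, the function $\gamma(y)=\av{g(e^yR)}$ is integrable, and Fubini's theorem gives
\begin{equation}
\int_{-\infty}^\infty e^{i\omega y}\gamma(y)\,dy=\av{R^{-i\omega}}I_{i\omega}.
\label{fourier}
\end{equation}
If no rate expedites first passage, then $\gamma\ge0$ by Eq.~(\ref{gain}). Setting $\omega=0$ gives $I_0=(\nu-2)/[4(\nu-1)^2]\ge0$, so $\nu\ge2$. If $\nu=2$, then $\gamma$ vanishes almost everywhere. This is impossible, because both factors on the right of Eq.~(\ref{fourier}) are nonzero for small $\omega\ne0$. Hence $\nu>2$, that is, $\beta U_0>3$.

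At the other end, the power-law tail of $Q$ makes $g(t)$ negative for all large $t$. Periodic resetting with a long period therefore helps at every potential strength, as expected from Ref.~\onlinecite{ER}. By (C), no clock with a fixed number of states shares this property.

\section{Conclusions}

We have shown that the threshold $\beta U_0=5$ belongs to a general criterion, which compares the virial at the starting point with $2n+3$. The criterion rules out all $n$-state clocks in potentials of nondecreasing virial, and supplies a useful clock in potentials of nonincreasing virial. The logarithmic potential is extremal in both classes.

Table~\ref{tab} gives its phase diagram. The region $\beta U_0>5$, a single phase under Poissonian resetting, splits into infinitely many phases. For $\beta U_0\ge3$, the smallest clock that expedites first passage has exactly
\begin{equation}
n_{\min}=\left\lfloor\frac{\beta U_0-1}{2}\right\rfloor
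\end{equation}
states. Each additional $2/\beta$ of potential strength costs one more state, and neither cycles nor correlations between waiting times can reduce this cost.

Our results concern the sign of the effect. They do not give the size of the best speedup, or identify the $n$-state clock that attains it.

\begin{table}[h]
\caption{Phases of diffusion with resetting in the potential $U_0\log x$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Range of $\beta U_0$ & What expedites first passage\\ \hline
$(-1,1]$ & any waiting time of finite mean\\
$(1,3]$ & any waiting time, at a suitable rate\\
$(3,5)$ & a one-state clock, but not every protocol\\
$[2n+1,2n+3)$, $n\ge2$ & a clock with $n$ states, but none smaller
\end{tabular}
\end{ruledtabular}
\end{table}

\appendix

\section{Proof of Eq.~(\ref{sign})}

Let $T_\epsilon$ be the time at which the particle first reaches $\epsilon\in(0,1)$. Yamazato's factorization (Theorem~1 of Ref.~\onlinecite{Yam}; see also Sec.~2.1 of Ref.~\onlinecite{JS}) states that such a hitting time of a one-dimensional diffusion is distributed as a sum of independent variables,
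\begin{equation}
Y+\sum_{j\ge1}Z_j .
\end{equation}
Each $Z_j$ is exponential, and $Y$ is a mixture of exponentials: $\Pr(Y>t)=\int e^{-\lambda t}\pi(d\lambda)$ for a probability measure $\pi$ on $(0,\infty)$. We combine this with a variation-diminishing argument, similar to the one used by Jedidi and Simon~\cite{JS} for the derivatives of the FPT density.

For a nonnegative random variable $V$ of finite mean, define
\begin{equation}
g_V(t)=\av{(\mu+t-V)\,\mathbf 1_{\{V>t\}}},\qquad t\in\mathbb R .
\end{equation}
Then $g_T=g$ on $(0,\infty)$. We say that a function has a \emph{dip} if it is strictly positive, negative and positive at three points $t_1<t_2<t_3$. We show in three steps that $g_T$ has no dip.

First, $g_Y$ has no dip. For $t<0$, the function $g_Y(t)=\mu+t-\av{Y}$ is increasing. For $t\ge0$,
\begin{equation}
e^{t/\mu}g_Y(t)=\int\Big(\mu-\frac1\lambda\Big)e^{-(\lambda-1/\mu)t}\,\pi(d\lambda).
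\end{equation}
This is nonincreasing, because $\mu-1/\lambda$ and $\lambda-1/\mu$ have the same sign. So $g_Y(t_2)<0$ forces $g_Y(t_1)<0$ if $t_2<0$, and forces $g_Y(t_3)<0$ if $t_2\ge0$.

Second, adding an independent exponential variable $Z$ of rate $a$ cannot create a dip. Indeed,
\begin{equation}
e^{at}g_{V+Z}(t)=a\int_{-\infty}^te^{as}g_V(s)\,ds .
\end{equation}
If $g_{V+Z}$ has a dip at $t_1<t_2<t_3$, then $g_V$ is positive somewhere before $t_1$, negative somewhere in $(t_1,t_2)$, and positive somewhere in $(t_2,t_3)$. So $g_V$ already has a dip.

Third, if $V_i\uparrow V$ with $\av{V}<\infty$, then $g_{V_i}\to g_V$ pointwise by dominated convergence. A pointwise limit of functions without dips has no dip. We apply this to the partial sums of $Y+\sum_jZ_j$, and then to $T_\epsilon\uparrow T$. It follows that $g_T$ has no dip.

Finally, to be absorbed the particle must leave the interval $(1/2,3/2)$, on which the drift is bounded. Hence $1-Q(t)=o(t)$ as $t\to0$, and Eq.~(\ref{attempt}) gives $g(t)=t+o(t)$. Thus $g$ is positive at small times, and once it has been negative it cannot become positive again. Equation~(\ref{sign}) follows with $t_*=\inf\{t>0:g(t)<0\}$.

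\section{Finite and infinite moments}

We first show that $\mu<\infty$ and $\av{T^{k+1}}=\infty$ imply $I_k=-\infty$. Put $H(t)=\int_t^\infty Q\,ds$ and $g_-=\max\{-g,0\}$. Equation~(\ref{g}) reads $\mu H'+H=-g$, with $H(0)=\mu$. Therefore
\begin{equation}
H(t)\le\mu e^{-t/\mu}+\frac1\mu\int_0^te^{-(t-s)/\mu}g_-(s)\,ds .
\end{equation}
Multiplying by $t^{k-1}$ and integrating gives
\begin{equation}
\frac{\av{T^{k+1}}}{k(k+1)}\le C+C\int_0^\infty(1+s)^{k-1}g_-(s)\,ds ,
\end{equation}
where $C$ depends only on $k$ and $\mu$. Since $g_-$ vanishes near the origin, an infinite moment forces $\int_0^\infty s^{k-1}g_-\,ds=\infty$. In particular $t_*<\infty$. The positive part of $g$ then makes a finite contribution to Eq.~(\ref{Ik}), and $I_k=-\infty$.

Next we show that $\av{T^{k+1}}<\infty$ when $v$ is nondecreasing and $v_0\ge2k+3$. The functions $\tau_j(x)=\av{T^j}_x/j!$ obey the standard recursion
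\begin{equation}
\tau_j(x)=\int_0^\infty h(\min\{x,y\})\,w(y)\,\tau_{j-1}(y)\,dy ,
\end{equation}
with $\tau_0=1$. Suppose that $\tau_{j-1}(y)\le C(1+y^{2j-2})$ and $2j-1<v_0$. By Eq.~(\ref{Gx}), $h(y)w(y)\le y/(1+\inf v)$. Also $w(y)\le y^{-v_0}$ for $y\ge1$. Hence $\tau_j(x)\le\tau_j(1)<\infty$ for $x\le1$. For $x\ge1$,
\begin{align}
\tau_j'(x)&=\int_x^\infty\frac{w(y)}{w(x)}\,\tau_{j-1}(y)\,dy\nonumber\\
&\le2C\int_x^\infty\Big(\frac xy\Big)^{v_0}y^{2j-2}\,dy
=\frac{2C\,x^{2j-1}}{v_0-2j+1}.
\end{align}
Thus $\tau_j(x)\le C'(1+x^{2j})$. By induction, $\av{T^j}<\infty$ for all integers $j$ with $2j-1<v_0$. The integer $j=\lceil k+1\rceil<k+2$ satisfies this condition, which proves the claim.

\section{Necessity in Eq.~(\ref{all})}

Let $v$ be nondecreasing in the original units, with $v(0^+)<2n+3$. In units of $x_0$ the virial is $v(x_0x)$. As $x_0\downarrow0$, it decreases to the constant $v(0^+)$, uniformly on bounded sets.

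Drive all these rescaled processes by the same noise. Let $X^*$ be the process in the logarithmic potential of strength $v(0^+)$, with FPT $T^*$. By the comparison principle, the rescaled FPTs increase as $x_0\downarrow0$ and never exceed $T^*$. Until $X^*$ first reaches a given $\epsilon>0$, it stays in a compact subset of $(0,\infty)$. On that time interval the rescaled paths converge uniformly to $X^*$, by Gr\"onwall's inequality. Since $\epsilon$ is arbitrary, the rescaled FPTs increase to $T^*$.

By (B), there is an Erlang waiting time $R$ with $\av{T^*_R}<\av{T^*}\le\infty$. Keep $R$ fixed in the rescaled units. By monotone convergence and Eq.~(\ref{renewal}), $\av{T}\to\av{T^*}$ and $\av{T_R}\to\av{T_R^*}$. Hence $\av{T_R}<\av{T}$ for all sufficiently small $x_0$.

\end{document}
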